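\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pco}{\pi_{\textnormal{co}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[2]{\par\addvspace{\medskipamount}\noindent\textbf{Case #1: #2}}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}}{\end{proof}}

\begin{document}

\title{The codegree Tur{\'a}n density of zycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \(k\)-uniform zycle \(Z_\ell^{(k)}\) consists of \(\ell\) disjoint \((k-1)\)-sets in cyclic order, each of which forms an edge with every vertex of the next. Piga and Sch{\"u}lke used these hypergraphs to show that codegree Tur{\'a}n densities accumulate at zero. Their exact densities have remained largely unknown.

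We prove that the codegree Tur{\'a}n density of \(Z_\ell^{(3)}\) is \(1/q\) for all but finitely many \(\ell\), where \(q\) is the least integer greater than \(2\) that does not divide \(\ell\). We also show that it is less than \(1/2\) for every \(\ell \geq 3\). This answers questions of Piga and Sch{\"u}lke and of Wang. For every \(k \geq 5\) and \(\ell \geq 10^5\) with \(k\ell\) even, we prove that the density of \(Z_\ell^{(k)}\) is \(1/p\), where \(p\) is the least positive integer that does not divide \(\ell\). The upper bounds come from a reduction, valid in every uniformity, to a minimum outdegree problem for digraphs.
\end{abstract}

\section{Introduction}

Let \(G\) be a \(k\)-uniform hypergraph (or \(k\)-graph). Its minimum codegree \(\delta_{k-1}(G)\) is the largest \(d\) such that every set of \(k-1\) vertices lies in at least \(d\) edges. For a \(k\)-graph \(F\), let \(\text{ex}_{\text{co}}(n,F)\) be the maximum of \(\delta_{k-1}(G)\) over all \(F\)-free \(k\)-graphs \(G\) on \(n\) vertices. Mubayi and Zhao \cite{MZ} proved the existence of the limit
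\[
\pco(F) = \lim_{n \to \infty} \frac{\text{ex}_{\text{co}}(n,F)}{n},
\]
which is called the codegree Tur{\'a}n density of \(F\).

It is now understood when this density vanishes. Sarkies \cite{Sar} gave a sufficient condition in every uniformity. A characterisation for \(k=3\), proposed by Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY}, was confirmed in \cite{KPSS, YFC}, and Lin and Zhou \cite{LZ} found one for all \(k\) (see also \cite{DHJLL}). Positive densities are much less well understood. The known values include those of the Fano plane \cite{Mub}, of \(F_{3,2}\) \cite{FMPV}, of \(K_4^{(3)-}\) \cite{FPVV} and of many long tight cycles \cite{MR, PSS}. The conjecture of Czygrinow and Nagle \cite{CN} that \(\pco(K_4^{(3)}) = 1/2\) is still open.

This paper concerns the following family, whose first member is \(Z_2^{(3)} = K_4^{(3)}\).

\begin{definition}
The \textit{\(k\)-uniform zycle of length \(\ell\)}, written \(Z_\ell^{(k)}\), has as its vertex set the union of disjoint \((k-1)\)-sets \(S_i\), \(i \in \Z/\ell\Z\). Its edges are the sets \(S_i \cup \{u\}\) with \(u \in S_{i+1}\).
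\end{definition}

Piga and Sch{\"u}lke \cite{PS} proved that zycles can have arbitrarily small positive codegree Tur{\'a}n density, and Li, Liu, Sch{\"u}lke and Sun \cite{LLSS} used them to find infinitely many accumulation points of these densities. For \(\ell \geq 3\), deleting one edge from \(Z_\ell^{(k)}\) makes the density vanish \cite{PS, Sar}.

As for the zycles themselves, Piga and Sch{\"u}lke showed that \(\pco(Z_\ell^{(3)}) \leq 1/2\) for \(\ell \geq 3\), and asked whether equality ever holds. They also showed that \(\pco(Z_\ell^{(3)}) \geq 1/3\) when \(3 \nmid \ell\), and that \(\pco(Z_6^{(3)}) \geq 1/4\). Recently Wang \cite{Wang} proved that \(\pco(Z_\ell^{(3)}) \leq 1/3\) for even \(\ell \geq 8\), which is sharp when \(3 \nmid \ell\). Wang asked for the density when \(\ell\) is odd or divisible by \(3\). We determine it for all but finitely many lengths.

\begin{theorem} \label{thm:three}
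Let \(\ell \geq 4\), and let \(q\) be the least integer greater than \(2\) that does not divide \(\ell\). If \(3 \nmid \ell\) or \(\ell \geq 10^5\), then \(\pco(Z_\ell^{(3)}) = 1/q\).
\end{theorem}

Our second result covers higher uniformities. Note that the required length does not depend on \(k\).

\begin{theorem} \label{thm:higher}
Let \(k \geq 4\) and \(\ell \geq 3\) be integers with \(k\ell\) even. Let \(p\) be the least positive integer that does not divide \(\ell\), and suppose that \((k,p) \neq (4,3)\). If \(6 \nmid \ell\) or \(\ell \geq 10^5\), then \(\pco(Z_\ell^{(k)}) = 1/p\).
\end{theorem}

Thus the density of every long zycle is determined when \(k=3\) and when \(k \geq 6\) is even. We do not know the density in the cases which these theorems exclude, and our method says nothing about \(\ell = 2\).

We deduce the upper bounds from the next theorem, which replaces the hypergraph problem by a problem about digraphs. Our digraphs have no loops or parallel arcs, and a digraph is \textit{oriented} if it has no directed cycle of length \(2\). We write \(\delta^+(D)\) for the minimum outdegree of \(D\).

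\begin{theorem} \label{thm:reduction}
Let \(k, \ell \geq 3\) and \(\delta < \pco(Z_\ell^{(k)})\). For every sufficiently large \(n\), there is an \(n\)-vertex digraph \(D\) with \(\delta^+(D) \geq \delta n\) and with no closed walk of length \(\ell\). If \(k=3\), then \(D\) can be chosen to be oriented.
\end{theorem}

Together with known results on digraphs, this also gives bounds for short zycles.

\begin{corollary} \label{cor:short}
We have \(\pco(Z_3^{(3)}) \leq 0.3465\), and \(\pco(Z_\ell^{(3)}) \leq 1/3\) for every \(\ell \geq 4\).
\end{corollary}

Hence the question of Piga and Sch{\"u}lke has a negative answer. We also obtain \(\pco(Z_4^{(3)}) = 1/3\) and \(\pco(Z_6^{(3)}) \leq 1/3\), both of which were asked about in \cite{Wang}.

The value \(1/q\) in Theorem \ref{thm:three} has a precedent. Kelly, K{\"u}hn and Osthus \cite{KKO} conjectured that the minimum semidegree which forces a directed \(\ell\)-cycle in an oriented graph is about \(n/q\); see \cite{KOP, GV} for the solution of that problem. Theorem \ref{thm:reduction} controls only the outdegrees, so we prove the digraph result that we need directly.

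In Section 2 we prove Theorem \ref{thm:reduction}. In Section 3 we find closed walks of prescribed length in digraphs of large minimum outdegree. In Section 4 we combine these results to obtain the upper bounds, and give the matching constructions. First we fix some notation and quote two results.

\subsection{Notation and Two Useful Results}

Throughout, \(r = k-1\). If \(S\) is an \(r\)-tuple of vertices of a \(k\)-graph, then \(N(S)\) is the set of vertices which form an edge with the entries of \(S\). It is empty if \(S\) has a repeated entry. A product over \(u \in S\) has one factor for each of the \(r\) entries. All walks and cycles in digraphs are directed, and walks may repeat vertices and arcs.

\begin{theorem}[Czygrinow, Molla, Nagle and Oursler \cite{CMNO}] \label{thm:CMNO}
For every \(\ell \geq 4\) and all sufficiently large \(n\), every \(n\)-vertex oriented graph \(D\) with \(\delta^+(D) \geq (n+1)/3\) has a cycle of length \(\ell\).
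\end{theorem}

\begin{theorem}[Hladk{\'y}, Kr{\'a}l' and Norin \cite{HKN}] \label{thm:HKN}
Every \(n\)-vertex oriented graph \(D\) with \(\delta^+(D) \geq 0.3465n\) has a cycle of length \(3\).
\end{theorem}

\section{A Reduction to Digraphs}

In this section we prove Theorem \ref{thm:reduction}. If every vertex \(v\) had \(r\) identical copies, then we could join \(v\) to the neighbourhood of its copies, and closed walks would give zycles. In general there are no such copies. We therefore pass to a limit object, and let the \(r\) entries of a tuple approach one another there.

Fix \(k, \ell \geq 3\), and write \(\gamma = \pco(Z_\ell^{(k)})\). Indices which refer to the zycle are taken modulo \(\ell\).

\subsection{Preliminaries}

Let \(\Omega = \{0,1\}^{\mathbb{N}}\), with the product topology. A \textit{\(j\)-cell} is a subset of \(\Omega\) obtained by prescribing the first \(j\) digits. Let \(\mathcal{M}\) be the compact metrisable space of Borel measures on \(\Omega\) of mass at most \(1\), in which convergence means convergence on every cell.

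Given a probability measure \(\mu\) on \(\Omega\), let \(K\) be the closed subset of \(\mathcal{M}\) consisting of the measures \(\nu \leq \mu\). We identify \(\nu \in K\) with its density \(\varphi : \Omega \to [0,1]\). To be definite, let \(\varphi^{(j)}(u) = \nu(X)/\mu(X)\), where \(X\) is the \(j\)-cell containing \(u\) and \(0/0 = 0\), and let \(\varphi(u) = \limsup_j \varphi^{(j)}(u)\). Then \(\varphi(u)\) is jointly measurable in \(\varphi\) and \(u\), and \(\varphi^{(j)} \to \varphi\) almost everywhere by martingale convergence. For every bounded measurable \(g : \Omega^m \to \mathbb{R}\),
\begin{equation} \label{eq:continuous}
\varphi \mapsto \int g(u_1, \ldots, u_m)\, \varphi(u_1) \cdots \varphi(u_m) \, d\mu^m \quad \text{is continuous on } K.
\end{equation}
This is clear if \(g\) is constant on products of \(j\)-cells, and follows in general by approximating \(g\) in \(L^1\).

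We think of a point \((S, \varphi) \in \Omega^r \times K\) as an \(r\)-tuple together with its neighbourhood. For probability measures \(\Theta_1, \ldots, \Theta_\ell\) on \(\Omega^r \times K\), define
\[
\tau(\Theta_1, \ldots, \Theta_\ell) = \E \prod_{i=1}^{\ell} \prod_{u \in S_{i+1}} \varphi_i(u),
\]
where the \((S_i, \varphi_i)\) are independent with laws \(\Theta_i\). The following lemma combines the weak regularity argument of Frieze and Kannan \cite{FK} with a compactness argument of the kind used for graph limits \cite{LS}.

\begin{lemma} \label{lem:limit}
There are probability measures \(\mu\) on \(\Omega\) and \(\Lambda_0\) on \(\Omega^r \times K\) such that the following hold, where \((S,\varphi)\) has law \(\Lambda_0\):
\begin{enumerate}[(i)]
\item \(S\) has law \(\mu^r\), and \(\int \varphi \, d\mu \geq \gamma\) almost surely;
\item the function \(\rho(S,y) = \E[\varphi(y) \mid S]\) on \(\Omega^k\) is symmetric almost everywhere; and
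\item \(\tau(\Lambda_0, \ldots, \Lambda_0) = 0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(G_n\) be a \(Z_\ell^{(k)}\)-free \(k\)-graph on a set \(V\) of \(n\) vertices, with \(\delta_{k-1}(G_n) = (\gamma + o(1))n\). For \(S \in V^r\) and \(u \in V\), let \(W(S,u)\) be the indicator of \(u \in N(S)\). Inner products and norms of functions of \((S,u)\) refer to the uniform probability measure.

We label the vertices by points of \(\Omega\), one digit at a time. Suppose that \(j\) digits have been chosen. Let \(W_j(S,u)\) be the average of \(W(S, \cdot)\) over the vertices with the same first \(j\) digits as \(u\), and let
\[
\eta_j = \max \bigl\{ |\langle h(S) f(u), W - W_j \rangle| : h : V^r \to [0,1], \ f : V \to [0,1] \bigr\}.
\]
The maximum is attained with some \(\{0,1\}\)-valued \(f\), and we take \(f(u)\) as the next digit of \(u\). Then \(\eta_j \leq \|W_{j+1} - W_j\|_2\). These differences are orthogonal, so \(\sum_j \eta_j^2 \leq 1\). Also, if \(i \leq j\) and \(f_j\) is obtained by averaging \(f\) in the same way as \(W_j\), then
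\[
\langle hf, W - W_j \rangle = \langle hf, W - W_i \rangle - \langle hf_j, W - W_i \rangle.
\]
Hence \(\eta_j \leq 2\eta_i\) for all \(i \leq j\), and so \(\eta_j \leq 2/\sqrt{j}\) for \(j \geq 1\).

Let \(\mu_n \in \mathcal{M}\) put mass \(1/n\) on the label of each vertex, and let \(\nu_S \in \mathcal{M}\) put mass \(1/n\) on the label of each vertex of \(N(S)\). For uniformly random \(S \in V^r\), the labels of \(S\) together with \(\nu_S\) form a random point of the compact space \(\Omega^r \times \mathcal{M}\). Pass to a subsequence along which \(\mu_n\) converges to some \(\mu\) and the law of this point converges weakly to some \(\Lambda_0\).

Since \(\nu_S \leq \mu_n\), the measure \(\Lambda_0\) is supported on \(\Omega^r \times K\), and (i) follows from the codegree condition. The integral of \(\rho\) over a product of \(k\) cells is the limiting proportion of \(k\)-tuples which form an edge and have their labels in those cells. This gives (ii).

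As \(G_n\) is \(Z_\ell^{(k)}\)-free, the average of \(\prod_i \prod_{u \in S_{i+1}} W(S_i,u)\) over \(S_1, \ldots, S_\ell \in V^r\) is \(o(1)\). Replace the factors \(W(S_i,u)\) by \(W_j(S_i,u)\) one at a time. Since \(\ell \geq 3\), no other factor involves both \(u\) and an entry of \(S_i\). So once all the other variables are fixed, the product of the other factors has the form \(h(S_i)f(u)\), and each replacement changes the average by at most \(\eta_j\).

Now \(W_j(S,u) = \nu_S(X)/\mu_n(X)\), where \(X\) is the \(j\)-cell containing the label of \(u\), and the \(j\)-cells with \(\mu(X) = 0\) contain the labels of only \(o(n)\) vertices. Letting \(n \to \infty\), we obtain
\[
\E \prod_{i=1}^{\ell} \prod_{u \in S_{i+1}} \varphi_i^{(j)}(u) \leq \frac{2r\ell}{\sqrt{j}},
\]
where the \((S_i, \varphi_i)\) are independent with law \(\Lambda_0\). Each entry of \(S_{i+1}\) has law \(\mu\) and is independent of \(\varphi_i\), so letting \(j \to \infty\) gives (iii).
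\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take \(\mu\), \(\Lambda_0\) and \(\rho\) from Lemma \ref{lem:limit}. Let \(\Lambda_j\) be the measure whose density with respect to \(\Lambda_0\) is \(\mu(X)^{1-r}\) if all entries of \(S\) lie in one \(j\)-cell \(X\) of positive measure, and is \(0\) otherwise. This is a probability measure under which each entry of \(S\) has law \(\mu\).

By compactness, \(\Lambda_j\) converges weakly to some \(\Lambda\) along a subsequence. From now on, all limits in \(j\) are taken along this subsequence. Under \(\Lambda\), we almost surely have \(S = (v, \ldots, v)\), where \(v\) has law \(\mu\), and \(\int \varphi \, d\mu \geq \gamma\).

\begin{claim} \label{claim:diagonal}
\(\tau(\Lambda, \ldots, \Lambda) = 0\).
\end{claim}

\begin{claimproof}
We show that \(\tau(\Theta_1, \ldots, \Theta_\ell) = 0\) whenever each \(\Theta_i\) belongs to \(\{\Lambda, \Lambda_0, \Lambda_1, \ldots\}\), by induction on the number of \(i\) with \(\Theta_i = \Lambda\). If there are none, then this follows from Lemma~\ref{lem:limit}(iii), as every \(\Lambda_j\) is absolutely continuous with respect to \(\Lambda_0\).

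Suppose that \(\Theta_i = \Lambda\), and fix \((S_m, \varphi_m)\) for all \(m \neq i, i+1\). Since \(\ell \geq 3\), this fixes both \(\varphi_{i-1}\) and \(S_{i+2}\). After integrating over \((S_{i+1}, \varphi_{i+1})\), the product defining \(\tau\) becomes a nonnegative constant multiple of \(a(S_i)\, b(\varphi_i)\), where
\[
a(S) = \prod_{u \in S} \varphi_{i-1}(u), \qquad
b(\varphi) = \int \prod_{u \in S'} \varphi(u) \prod_{u \in S_{i+2}} \varphi'(u) \; d\Theta_{i+1}(S', \varphi').
\]

The function \(b\) is lower semicontinuous on \(K\). Indeed, if \(\Theta_{i+1}\) is one of the \(\Lambda_j\), then the law of \(S'\) has bounded density with respect to \(\mu^r\), so \(b\) is continuous by \eqref{eq:continuous}. If \(\Theta_{i+1} = \Lambda\), then for some \(g : \Omega \to [0,1]\) we have
\[
b(\varphi) = \int g \varphi^r \, d\mu = \sup_{\psi \in K} \int g \cdot \bigl(r \psi^{r-1} \varphi - (r-1)\psi^r\bigr) \, d\mu,
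\]
by the convexity of \(x^r\). This is a supremum of continuous functions.

Replacing \(\varphi_{i-1}\) by \(\varphi_{i-1}^{(m)}\) makes \(a\) continuous. It changes the integral of \(ab\) with respect to \(\Lambda\), or to any \(\Lambda_j\), by at most \(r \|\varphi_{i-1} - \varphi_{i-1}^{(m)}\|_1\), which tends to \(0\) as \(m \to \infty\). Hence the portmanteau theorem gives
\[
\int a(S) b(\varphi) \, d\Lambda \leq \liminf_j \int a(S) b(\varphi) \, d\Lambda_j.
\]
Integrating over the fixed variables and using Fatou's lemma, we get
\[
\tau(\Theta_1, \ldots, \Theta_\ell) \leq \liminf_j \tau(\Theta_1, \ldots, \Theta_{i-1}, \Lambda_j, \Theta_{i+1}, \ldots, \Theta_\ell) = 0. \qedhere
\]
\end{claimproof}

Define \(s : \Omega^2 \to [0,1]\) by \(s(v,y) = \E[\varphi(y) \mid v]\), where \(((v, \ldots, v), \varphi)\) has law \(\Lambda\). Claim \ref{claim:diagonal} says that \(\prod_i \varphi_i(v_{i+1}) = 0\) almost surely for independent samples from \(\Lambda\). Therefore
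\begin{equation} \label{eq:kernel}
\int s(v,y) \, d\mu(y) \geq \gamma \ \text{ for almost every } v, \qquad \text{and} \qquad \int \prod_{i=1}^{\ell} s(v_i, v_{i+1}) \, d\mu^\ell = 0.
\end{equation}
We will obtain \(D\) by sampling from \(s\). The next claim allows us to make \(D\) oriented when \(k = 3\).

\begin{claim} \label{claim:oriented}
If \(k = 3\), then \(s(x,u) + s(u,x) \leq 1\) for almost every \((x,u)\).
\end{claim}

\begin{claimproof}
Suppose not. Then for some rational \(\alpha\), the set
\[
R = \{(x,u) : s(x,u) > \alpha \text{ and } s(u,x) > 1 - \alpha\}
\]
has positive measure. Let \(J\) be a \(3\)-graph whose vertices are coloured red and blue, with no monochromatic edge. For an edge \(e\), let \(\alpha_e = \alpha\) if \(e\) has two red vertices, and \(\alpha_e = 1 - \alpha\) otherwise. Let \(A(J)\) be the set of \(z \in \Omega^{V(J)}\) such that \((z_x, z_u) \in R\) whenever \(x\) is red and \(u\) is blue, and \(\rho(z_w, z_{w'}, z_y) > \alpha_e\) for every edge \(e = ww'y\).

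Suppose that \(w\) and \(w'\) have the same colour, and that exactly one edge \(e = ww'y\) contains them both. To \textit{merge} \(w\) and \(w'\) is to delete \(e\) and identify \(w'\) with \(w\), keeping one copy of any repeated edge. Let \(J'\) be the result. We show that if \(A = A(J')\) has positive measure, then so does \(A(J)\).

Choose \(z \in \Omega^{V(J')}\) according to the product measure, and then choose \(z_{w'}\) according to \(\mu\) conditioned on the \(j\)-cell of \(z_w\). Let \(z^*\) be obtained from \(z\) by replacing \(z_w\) with \(z_{w'}\). For every measurable \(B \subseteq \Omega^{V(J')}\), as \(j \to \infty\) we have
\[
\mathbb{P}(z \in B, \ z^* \notin B) \to 0 \qquad \text{and} \qquad \E\bigl[1_B(z) \rho(z_w, z_{w'}, z_y)\bigr] \to \E\bigl[1_B(z) s(z_w, z_y)\bigr].
\]
Indeed, suppose first that \(B\) is a finite union of products of cells. Then the first statement is clear. The second follows from \(\Lambda_j \to \Lambda\), because \((z_w, z_{w'})\) has the law of \(S\) under \(\Lambda_j\), and the conditional law of \(\varphi\) given \(S\) is the same under \(\Lambda_j\) as under \(\Lambda_0\). The general case follows by approximation, as both \(z\) and \(z^*\) are distributed according to the product measure.

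Since \(s(z_w, z_y) > \alpha_e\) on \(A\), it follows that
\[
\E\bigl[1_A(z) 1_A(z^*) (\rho(z_w, z_{w'}, z_y) - \alpha_e)\bigr] > 0
\]
for some \(j\). So \((z, z_{w'}) \in A(J)\) with positive probability. The law of \((z, z_{w'})\) is absolutely continuous with respect to the product measure, and hence \(A(J)\) has positive measure.

Now let \(J = Z_\ell^{(3)}\), with \(S_i = \{x_i, u_i\}\), where \(x_i\) is red and \(u_i\) is blue. Its edges are \(x_i x_{i+1} u_i\) and \(x_i u_i u_{i+1}\). First merge \(u_2, u_3, \ldots, u_\ell\), one at a time and in this order, into a vertex \(u\). The red vertices other than \(x_3\) form a path in the cycle \(x_1 \ldots x_\ell\), and we merge them in order along this path into a vertex \(x\). The edges \(x_2x_3u_2\) and \(x_3x_4u_3\) have now both become \(x x_3 u\), so we can merge \(x\) and \(x_3\). Only the edge \(x u_1 u\) remains, and we merge \(u_1\) and \(u\).

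We are left with one red vertex, one blue vertex and no edges, and the corresponding set is \(R\). It follows that \(A(Z_\ell^{(3)})\) has positive measure. On the other hand, conditioning on the tuples \(S_i = (x_i, u_i)\) and using \(\varphi(x)\varphi(u) \geq \varphi(x) + \varphi(u) - 1\), we have
\[
\tau(\Lambda_0, \ldots, \Lambda_0) \geq \int \prod_{i=1}^{\ell} \max\bigl\{0, \ \rho(x_i, u_i, x_{i+1}) + \rho(x_i, u_i, u_{i+1}) - 1\bigr\} \, d\mu^{2\ell}.
\]
The integrand is positive almost everywhere on \(A(Z_\ell^{(3)})\), which contradicts Lemma \ref{lem:limit}(iii).
\end{claimproof}

Choose \(v_1, \ldots, v_n\) independently with law \(\mu\). Form a digraph \(D\) on \(\{1, \ldots, n\}\) by including each arc \(ij\), \(i \neq j\), with probability \(s(v_i, v_j)\), independently for different unordered pairs. If \(k = 3\), then Claim \ref{claim:oriented} allows us to make the arcs \(ij\) and \(ji\) mutually exclusive. Given \(v_i\), the outdegree of \(i\) is binomial with mean at least \(\gamma(n-1)\). So by Chernoff's inequality, \(\delta^+(D) \geq \delta n\) with probability tending to \(1\).

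It remains to show that \(D\) almost surely has no closed walk of length \(\ell\). Otherwise, there are indices \(i_1, \ldots, i_\ell\) such that the set \(B\) of \(v \in \Omega^n\) with \(\prod_m s(v_{i_m}, v_{i_{m+1}}) > 0\) has positive measure. Take \(\ell\) independent copies of each of the \(n\) coordinates. By \(n\) applications of Jensen's inequality, with probability at least \(\mu^n(B)^{\ell^n}\), every way of selecting one copy of each coordinate gives a point of \(B\). Using the \(m\)th copy of \(v_{i_m}\) at the \(m\)th step, we obtain \(\ell\) independent points for which the cyclic product of \(s\) is positive with positive probability. This contradicts \eqref{eq:kernel}.
\end{proof}

\section{Closed Walks in Digraphs}

We first show that in a digraph of large minimum outdegree, walks from all the vertices can be steered into a small set at a common time. The idea is taken from Wang \cite[Section 2]{Wang}, who used it for the digraph formed by the pairs of vertices of a \(3\)-graph.

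\begin{lemma} \label{lem:cover}
Let \(t \geq 1\) be an integer, and let \(D\) be an \(n\)-vertex digraph with \(\delta^+(D) > n/(t+1)\). Then there is a set \(Q\) of at most \(t\) vertices such that, for every \(a \geq t+3\), every vertex has a walk of length exactly \(a\) to a vertex of \(Q\).
\end{lemma}

\begin{proof}
Choose \(t(t+1)\) vertices independently and uniformly at random. A given vertex has no outneighbour among them with probability at most \(e^{-t} \leq 1/(t+1)\). So there is a set \(Q_2\) of at most \(t + t^2\) vertices such that at most \(n/(t+1)\) vertices have no outneighbour in \(Q_2\). By the outdegree condition, every vertex has a walk of length \(2\) to \(Q_2\).

Suppose that every vertex has a walk of length \(a\) to a set \(Q_a\) of size at most \(t + e\), where \(e \geq 0\). Among any \(t+1\) vertices, two have a common outneighbour. So we can divide \(Q_a\) into pairs with a common outneighbour and at most \(t\) single vertices. Let \(Q_{a+1}\) consist of a common outneighbour of each pair and an outneighbour of each single vertex. Then \(|Q_{a+1}| \leq t + \lfloor e/2 \rfloor\), and every vertex has a walk of length \(a+1\) to \(Q_{a+1}\).

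Since \(t^2 < 2^{t+1}\), the set \(Q = Q_{t+3}\) has size at most \(t\). For \(a > t+3\), begin with an arbitrary walk of length \(a - t - 3\).
\end{proof}

\begin{theorem} \label{thm:walks}
Let \(t \geq 1\) be an integer, and let \(D\) be an \(n\)-vertex digraph with \(\delta^+(D) > n/(t+1)\). Then there is a positive integer \(g \leq t\) such that \(D\) has a closed walk of every length \(\ell \geq t^2(t+10)(t+11)\) divisible by \(g\). If \(t = 3\) and \(D\) is oriented, then we may take \(g \in \{1,3\}\).
\end{theorem}

\begin{proof}
Take \(Q\) from Lemma \ref{lem:cover}, and write \(T = t+3\) and \(L = T + 7\). Define an auxiliary directed multigraph on \(Q\), with loops allowed, as follows. Whenever \(T \leq a \leq L\) and \(D\) has a walk of length \(a\) from \(v \in Q\) to \(v' \in Q\), put an arc of \textit{length} \(a\) from \(v\) to \(v'\). Let \(C\) be a strong component of this multigraph which no arc leaves. Every vertex of \(C\) is the tail of an arc of each length from \(T\) to \(L\).

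Let \(g\) be the greatest common divisor of the total lengths of the cycles in \(C\). As \(C\) is strongly connected, there is a map \(\theta : C \to \Z/g\Z\) such that \(\theta(v') = \theta(v) + a\) for each arc of length \(a\) from \(v\) to \(v'\). The image of \(\theta\) is closed under adding \(T\) and under adding \(T+1\), so it is the whole group. Hence \(g \leq |C| \leq t\).

There is a closed walk through all the vertices of \(C\) of total length at most \(t^2L\), and this length is divisible by \(g\). We can insert into it any number of copies of each cycle of \(C\). These cycles have length at most \(tL\), so by the usual bound in the Frobenius coin problem, every multiple of \(g\) which is at least \((tL)^2\) is a sum of their lengths. This gives closed walks in \(D\) of every length \(\ell \geq t^2L(L+1)\) divisible by \(g\), as required.

Finally, suppose for a contradiction that \(t = 3\), \(D\) is oriented and \(g = 2\). Fix \(v \in C\), and let \(B_i\) be the set of vertices at distance at most \(i\) from \(v\) in \(D\). Two walks from \(v\) to the same vertex, each of length at most \(7\), can be extended by a common walk of length \(T\) to \(Q\). This gives two arcs of \(C\) with the same ends, so the two lengths have the same parity. It follows that \(D[B_6]\) is bipartite.

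For \(1 \leq i \leq 6\), more than \(|B_i| n/4\) arcs have their tail in \(B_i\). At most \(|B_i|^2/4\) of them lie inside \(B_i\), as \(D[B_i]\) is oriented and bipartite. The others go from \(B_i \setminus B_{i-1}\) to the complement of \(B_i\). Therefore
\[
|B_i \setminus B_{i-1}| \, (n - |B_i|) > \tfrac{1}{4} |B_i| \, (n - |B_i|),
\]
and so \(|B_i| > \frac{4}{3} |B_{i-1}|\). As \(|B_1| > n/4\), this gives \(|B_6| > (4/3)^5 n/4 > n\), a contradiction.
\end{proof}

\section{The Codegree Density of \texorpdfstring{\(Z_\ell^{(k)}\)}{Zycles}}

We now prove Theorems \ref{thm:three} and \ref{thm:higher}, treating the upper and lower bounds separately.

\subsection{Upper Bounds}

Corollary \ref{cor:short} is immediate from Theorems \ref{thm:reduction}, \ref{thm:CMNO} and \ref{thm:HKN}.

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:higher} (upper bounds)]
Let \(k, \ell \geq 3\), where \(6 \nmid \ell\) or \(\ell \geq 10^5\), and let \(p\) be the least positive integer not dividing \(\ell\). We show that \(\pco(Z_\ell^{(k)}) \leq 1/p\). If not, then for large \(n\) Theorem~\ref{thm:reduction} gives an \(n\)-vertex digraph \(D\) with \(\delta^+(D) > n/p\) and no closed walk of length \(\ell\).

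If \(p = 2\), take a vertex \(v\) of indegree greater than \(n/2\) and any walk of length \(\ell - 2\) from \(v\). Some outneighbour of its last vertex is an inneighbour of \(v\), a contradiction. If \(p = 3\), then \(\ell \geq 4\) is even, so \(D\) is oriented. This contradicts Theorem \ref{thm:CMNO}.

Otherwise \(\ell \geq 10^5\). Put \(t = p-1\). Every positive integer \(g \leq t\) divides \(\ell\), so Theorem \ref{thm:walks} gives a contradiction provided that \(\ell \geq t^2(t+10)(t+11)\). For \(t \leq 12\), the right-hand side is at most \(72864\). For \(13 \leq t \leq 19\) it is at most \(314070\), while \(\ell \geq \operatorname{lcm}(1, \ldots, 13) = 360360\). For \(t \geq 20\) it is at most \(2^{t-1}\), and we use the standard estimate \(\operatorname{lcm}(1, \ldots, t) \geq 2^{t-1}\).

This proves the upper bound in Theorem \ref{thm:higher}, and also in Theorem \ref{thm:three} when \(\ell\) is even, since then \(q = p\). Now let \(k = 3\) and let \(\ell\) be odd. If \(3 \nmid \ell\), then \(q = 3\) and we apply Corollary~\ref{cor:short}. If \(3 \mid \ell\) and \(\ell \geq 10^5\), then \(q = 4\). By the last statement of Theorem \ref{thm:walks}, every \(n\)-vertex oriented graph with minimum outdegree greater than \(n/4\) has a closed walk of length \(\ell\). So Theorem \ref{thm:reduction} gives \(\pco(Z_\ell^{(3)}) \leq 1/4\).
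\end{proof}

\subsection{Lower Bounds}

The lower bounds in Theorems \ref{thm:three} and \ref{thm:higher} are the cases \(P = q\) and \(P = p\) of the following result.

\begin{theorem} \label{thm:lower}
Let \(k \geq 3\) and \(P \geq 2\). Suppose that \((k,P) \neq (4,3)\), and that \(k\) is even if \(P = 2\). Then \(\pco(Z_\ell^{(k)}) \geq 1/P\) for every \(\ell \geq 2\) not divisible by \(P\).
\end{theorem}

We divide the vertices into \(P\) equal parts, and arrange that every zycle has to pass through the parts in cyclic order. When \(P \mid k\), a congruence achieves this. In general we start from a congruence modulo \(3\) and change a few kinds of edges. Local changes to modular constructions were used for tight cycles in \cite{Sar, MR}.

\begin{definition}
A \textit{pattern} on a set of \textit{types} is a family \(\mathcal{T}\) of multisets of \(k\) types, which we write as monomials and call edges. A \textit{state} is a multiset \(S\) of \(k-1\) types, and \(N(S)\) is the set of types \(u\) such that \(Su \in \mathcal{T}\). A \textit{walk} is a sequence of states \(S_1, S_2, \ldots\) in which every type occurring in \(S_{i+1}\) belongs to \(N(S_i)\).

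A pattern on \(P\) types is \textit{cyclic} if \(N(S) \neq \emptyset\) for every state \(S\), and the length of every closed walk is divisible by \(P\).
\end{definition}

To recognise cyclic patterns for \(P \geq 3\), write \(m = P - 2\), and list the types in the cyclic order \(z, x_1, \ldots, x_m, y\). Group them into the three \textit{classes} \(\{z\}\), \(A = \{x_1, \ldots, x_m\}\) and \(\{y\}\). We call a state \(S\) \textit{split} if \(N(S)\) meets more than one class.

\begin{lemma} \label{lem:criterion}
A pattern on \(z, x_1, \ldots, x_m, y\) is cyclic if it has the following properties:
\begin{enumerate}[(i)]
\item for every type \(u\), the only neighbour of \(u^{k-1}\) is the successor of \(u\) in the cyclic order;
\item every state whose types all lie in \(A\) has exactly one neighbour;
\item every state has a neighbour; and
\item no closed walk consists only of split states.
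\end{enumerate}
\end{lemma}

\begin{proof}
By (iv), a closed walk contains a state which is not split. The next state lies within one class, so it has exactly one neighbour by (i) and (ii). The state after that therefore has the form \(u^{k-1}\). By (i), all subsequent states have this form and follow the cyclic order. So the length of the walk is divisible by \(P\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to find a cyclic pattern on \(P\) types. Indeed, assign types to \(n\) vertices as evenly as possible, and let a \(k\)-set be an edge if its multiset of types belongs to the pattern. The minimum codegree is at least \(\lfloor n/P \rfloor - k + 1\), and a copy of \(Z_\ell^{(k)}\) would give a closed walk of length \(\ell\).

If \(P \mid k\), take the types to be \(\Z/P\Z\), and the edges to be the multisets with sum \(1\). Every state has exactly one neighbour and \(N(i^{k-1}) = \{i+1\}\), so this pattern is cyclic. We may therefore assume that \(P \geq 3\) and \(P \nmid k\).

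We will use the following operation. Let \(\mathcal{T}\) be a pattern on three types \(z, x, y\) which satisfies (i) and (iii). To form \(\mathcal{T}_m\), take all multisets on \(z, x_1, \ldots, x_m, y\) which become edges of \(\mathcal{T}\) when the subscripts are erased. Then, for each \(1 \leq i < m\),
\[
\text{delete} \quad z^{k-1}x_{i+1}, \quad x_i^{k-1}y, \quad x_i^{k-2}x_{i+1}y, \qquad \text{and add} \quad x_i^{k-1}x_{i+1}.
\]
The pattern \(\mathcal{T}_m\) satisfies (i) and (ii), and only states within \(A\) have gained a neighbour. The only states which might have no neighbour are
\begin{equation} \label{eq:risk}
z^{k-2}x_{i+1}, \qquad x_i^{k-2}y \qquad \text{and} \qquad x_i^{k-3}x_{i+1}y \qquad (1 \leq i < m).
\end{equation}
If \(k \geq 5\), then the last of these has the neighbour \(x_{i+1}\).

\case{1}{\(k \geq 5\) and \(3 \nmid k\).}
Take the types to be \(\Z/3\Z\), let \(w\) be the residue of \(k\), and write \(w' = w+1\) and \(w'' = w+2\). Note that \(kw = 1\). Let \(\mathcal{T}\) be obtained from the family of multisets with sum \(0\) as follows:
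\begin{align*}
\text{delete} \quad & 0^k, \quad w^{k-1}w'', \quad w^{k-2}(w')^2; \\
\text{add} \quad & 0^{k-1}1, \quad w^{k-1}w', \quad w^{k-2}w'w'', \quad w^{k-3}(w')^3.
\end{align*}
The states whose neighbourhoods change are listed below. Every other state has exactly one neighbour.
\[
\begin{array}{l|l}
S & N(S) \\ \hline
0^{k-1} & \{1\} \\
w^{k-1}, \quad w^{k-2}w'', \quad w^{k-3}(w')^2 & \{w'\} \\
0^{k-2}1 & \{0,2\} \\
w^{k-2}w', \quad w^{k-4}(w')^3, \quad w^{k-3}w'w'' & \{w, w''\}
\end{array}
\]
The neighbour of \((-w)^{k-1}\) is \((k-1)w = -w+1\), so \(N(i^{k-1}) = \{i+1\}\) for all \(i\). No state has three neighbours, so \(w^{k-3}w'w''\) lies on no closed walk. Every other split state uses exactly the types \(i, i+1\) and has neighbourhood \(\{i-1, i\}\), for some \(i \in \{0,w\}\). A closed walk of such states would need all three values of \(i\), so \(\mathcal{T}\) satisfies (iv).

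Name the types \(z\), \(x = z+1\) and \(y = z+2\) in such a way that \(\{z,x\} = \{0,w\}\). The table shows that \(y \in N(z^{k-2}x)\) and \(z \in N(x^{k-2}y)\). So every state in \eqref{eq:risk} has a neighbour, and \(\mathcal{T}_m\) satisfies (iii). Erasing subscripts turns a closed walk of split states of \(\mathcal{T}_m\) into one of \(\mathcal{T}\), so \(\mathcal{T}_m\) also satisfies (iv).

\case{2}{\(3 \mid k\).}
Here \(m \geq 2\). Let \(\mathcal{T}\) consist of the multisets on \(\Z/3\Z\) with sum \(1\), where \(z = 0\), \(x = 1\) and \(y = 2\). Then \(\mathcal{T}_m\) has no split states. Add to it the edges \(z^{k-2}x_iy\) for \(2 \leq i \leq m\), and if \(m = 2\), add the edge \(x_1^{k-2}yz\) as well. This preserves (i) and (ii).

Suppose first that \(k \geq 6\). For \(i < m\), the state \(z^{k-2}x_{i+1}\) has the neighbour \(y\). The state \(x_i^{k-2}y\) has the neighbour \(z\) if \(m = 2\), and has every \(x_j\) with \(j \notin \{i, i+1\}\) as a neighbour if \(m \geq 3\). So (iii) holds. The split states are as follows, where the last two occur only if \(m=2\).
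\[
\begin{array}{l|l}
S & N(S) \\ \hline
z^{k-2}y & \{y, x_2, \ldots, x_m\} \\
z^{k-3}x_iy \quad (i \geq 2) & A \cup \{z\} \\
x_1^{k-2}z & \{y, z\} \\
x_1^{k-3}yz & \{x_1, y\}
\end{array}
\]
They all contain \(z\), so a closed walk among them uses only the second and third rows. These states contain a type from \(A\), which rules out the third row. The states in the second row contain \(y\) and their neighbourhoods do not. So (iv) holds.

Now suppose that \(k = 3\). For \(i \geq 2\), we have \(N(zx_i) = \{y\}\) and \(z \in N(x_iy)\). We also have \(N(x_1y) = \{z\}\) if \(m = 2\), and \(x_3 \in N(x_1y)\) if \(m \geq 3\). So (iii) holds. If \(m \geq 3\), then the only possible split states are \(zy\) and the states \(x_iy\) with \(i \geq 2\). Since \(y \notin N(x_iy)\) and \(z \notin N(zy)\), they form no closed walk. If \(m = 2\), then the split states are \(zx_1\), \(zy\) and \(x_2y\), with neighbourhoods \(\{z,y\}\), \(\{x_1, x_2, y\}\) and \(\{x_2, z\}\), respectively. Each can be followed only by a later one in this list. So (iv) holds.

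\case{3}{\(k = 4\).}
Here \(P \geq 5\), so \(m \geq 3\). Give the types in \(\{z\}\), \(A\) and \(\{y\}\) the weights \(0\), \(1\) and \(2\), respectively, and start with the multisets whose total weight is divisible by \(3\). Then
\begin{align*}
\text{delete} \quad & z^4, \quad x_m^2y^2, \quad x_i^3z \ \ (1 \leq i \leq m), \quad x_i^2x_{i+1}z \ \ (1 \leq i < m); \\
\text{add} \quad & z^3x_1, \quad x_m^3y, \quad x_i^3x_{i+1} \ \ (1 \leq i < m).
\end{align*}
Properties (i) and (ii) are immediate. The other states which lose a neighbour are \(x_m^2y\), \(x_my^2\), \(x_i^2z\) and \(x_ix_{i+1}z\). The first two have the neighbours \(x_m\) and \(x_1\), respectively, and the last two have every \(x_j\) with \(j \notin \{i,i+1\}\) as a neighbour. So (iii) holds. The only split state is \(z^2x_1\), whose neighbourhood is \(\{z,y\}\), so (iv) holds.

\medskip
In each case, Lemma \ref{lem:criterion} shows that the pattern is cyclic.
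\end{proof}

\begin{thebibliography}{99}

\bibitem{CMNO} A.~Czygrinow, T.~Molla, B.~Nagle, and R.~Oursler. On even rainbow or nontriangular directed cycles. \emph{J. Comb.}, 12, 2021.

\bibitem{CN} A.~Czygrinow and B.~Nagle. A note on codegree problems for hypergraphs. \emph{Bull. Inst. Combin. Appl.}, 32, 2001.

\bibitem{DHJLL} L.~Ding, J.~Han, S.~Jiang, A.~Lamaison, and H.~Liu. Layered vanishing hypergraphs have zero codegree Tur{\'a}n density. arXiv:2612.04128.

\bibitem{DLLWY} L.~Ding, A.~Lamaison, H.~Liu, S.~Wang, and H.~Yang. On \(3\)-graphs with vanishing codegree Tur{\'a}n density. arXiv:2407.08771.

\bibitem{FMPV} V.~Falgas-Ravry, E.~Marchant, O.~Pikhurko, and E.~R. Vaughan. The codegree threshold for \(3\)-graphs with independent neighborhoods. \emph{SIAM J. Discrete Math.}, 29, 2015.

\bibitem{FPVV} V.~Falgas-Ravry, O.~Pikhurko, E.~Vaughan, and J.~Volec. The codegree threshold of \(K_4^-\). \emph{J. Lond. Math. Soc.}, 107, 2023.

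\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19, 1999.

\bibitem{GV} A.~Grzesik and J.~Volec. Degree conditions forcing directed cycles. \emph{Int. Math. Res. Not.}, 2023.

\bibitem{HKN} J.~Hladk{\'y}, D.~Kr{\'a}l', and S.~Norin. Counting flags in triangle-free digraphs. \emph{Combinatorica}, 37, 2017.

\bibitem{KKO} L.~Kelly, D.~K{\"u}hn, and D.~Osthus. Cycles of given length in oriented graphs. \emph{J. Combin. Theory Ser. B}, 100, 2010.

\bibitem{KPSS} D.~King, S.~Piga, M.~Sales, and B.~Sch{\"u}lke. Characterizing \(3\)-graphs with degenerate codegree Tur{\'a}n density. arXiv:2610.36273.

\bibitem{KOP} D.~K{\"u}hn, D.~Osthus, and D.~Piguet. Embedding cycles of given length in oriented graphs. \emph{European J. Combin.}, 34, 2013.

\bibitem{LLSS} H.~Li, W.~Liu, B.~Sch{\"u}lke, and W.~Sun. Infinitely many accumulation points of codegree Tur{\'a}n densities. arXiv preprint, 2025.

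\bibitem{LZ} H.~Lin and W.~Zhou. Vanishing \(\ell\)-degree Tur{\'a}n densities: characterization and complexity. arXiv:2612.03830.

\bibitem{LS} L.~Lov{\'a}sz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B}, 96, 2006.

\bibitem{MR} J.~Ma and M.~Rong. The codegree Tur{\'a}n density of tight cycles. arXiv:2512.23011.

\bibitem{Mub} D.~Mubayi. The co-degree density of the Fano plane. \emph{J. Combin. Theory Ser. B}, 95, 2005.

\bibitem{MZ} D.~Mubayi and Y.~Zhao. Co-degree density of hypergraphs. \emph{J. Combin. Theory Ser. A}, 114, 2007.

\bibitem{PSS} S.~Piga, N.~Sanhueza-Matamala, and M.~Schacht. The codegree Tur{\'a}n density of \(3\)-uniform tight cycles. arXiv:2408.02588.

\bibitem{PS} S.~Piga and B.~Sch{\"u}lke. Hypergraphs with arbitrarily small codegree Tur{\'a}n density. \emph{Bull. Lond. Math. Soc.}, 58:e70348, 2026.

\bibitem{Sar} J.~Sarkies. Hypergraphs of arbitrary uniformity with vanishing codegree Tur{\'a}n density. arXiv:2503.23591.

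\bibitem{Wang} S.~Wang. Exact codegree Tur{\'a}n densities of even zycles. arXiv:2611.12582.

\bibitem{YFC} J.~Yang, X.~Fang, and Y.~Chen. Any \(k\)-graph with zero \(\ell\)-degree Tur{\'a}n density is layered. arXiv:2608.18542.

\end{thebibliography}

\end{document}
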